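\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gloo}{\mathfrak{gl}(1|1)}
\newcommand{\ACKh}{\mathrm{ACKh}_{odd}}
\newcommand{\AKh}{\mathrm{AKh}_{odd}}

\title[The $\mathfrak{gl}(1|1)$ action on odd annular Khovanov homology]{A short proof of the invariance of the $\mathfrak{gl}(1|1)$ action on odd annular Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Grigsby and Wehrli that the odd annular Khovanov complex is a complex of $\gloo$ representations whose homotopy type is an annular link invariant. The proof starts from the definition of the odd Khovanov complex and uses no earlier invariance theorem.
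\end{abstract}

\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{K} has a refinement for links in a thickened annulus \cite{APS,Roberts}, on which $\mathfrak{sl}(2)$ acts \cite{GLW,QR}. It also has an {\em odd} counterpart, which Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS} built from exterior algebras. In \cite{GW}, Grigsby and Wehrli combined the two constructions. They showed that the Lie superalgebra $\gloo$ acts on the resulting complex, and that annular Reidemeister moves induce equivariant homotopy equivalences.

To show that the action commutes with the differential, they identify each vertex of the cube of resolutions with a tensor product of trivial, fundamental and dual representations, and examine each kind of annular saddle in turn. (They mention that a direct proof is possible.) They obtain invariance of the homology by retracing the argument of \cite{ORS}, and invariance of the homotopy type by carrying Putyra's theory of chronological cobordisms \cite{Putyra} over to the annulus. Necheles and Wehrli \cite{NW} later explained the action by an equivalence of monoidal supercategories.

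The purpose of this note is to prove the same result (Theorem~\ref{thm:main}) without tensor products of representations or cobordism categories. We rely on two observations.
\begin{itemize}
\item The generator $f$ commutes with the {\em whole} odd Khovanov differential, and the generator $e$ is the part of highest annular degree of an operator which does so too. Equivariance follows by comparing degrees (Subsection~\ref{subs:action}).
\item Each Reidemeister move then needs one cancellation per side, and cancellation is automatically equivariant. In the third move, both sides reduce to the same two cubes of resolutions glued together, so the signs are matched by the uniqueness of edge assignments on a cube (Subsection~\ref{subs:invariance}).
\end{itemize}
The only results we import are the facts about edge assignments that go into the definition of the odd complex. They are stated in Subsection~\ref{subs:complex}.

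Several ingredients have appeared before. Modulo $2$, the operator $E$ in Lemma~\ref{lem:commute} is Shumakovitch's operation $\nu$ \cite{Shu}. The operator $f$ is a combination of the odd dot maps studied in \cite{Manion,MW}, and its even analogue is written as an alternating sum of basepoint maps in \cite{GLW}. Closest to our first observation is the work of Ebert and Schelstraete \cite{ES}, who use operators of these two kinds to make $\gloo$ act on the non-annular odd homology of a marked link, and who point out the resemblance to \cite{GW}. We claim no novelty for the fact that such operators commute with the odd differential. Our cancellations are Bar-Natan's delooping and Gaussian elimination \cite{BN}, which are applied to odd foams in \cite{SV}. A five-term complex for the third move already occurs in \cite[Prop.~3.3]{ORS}.

\section{Algebraic preliminaries}

\subsection{Complexes of $\gloo$ representations}
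We work over $\C$. A representation of $\gloo$ is a $\Z_2$-graded vector space with odd operators $e,f$ and even operators $h_+,h_-$ such that $h_+$ commutes with the other three and
\begin{equation}\label{eq:relations}
e^2=f^2=0,\qquad ef+fe=h_+,\qquad [h_-,e]=2e,\qquad [h_-,f]=-2f.
\end{equation}
Our representations will have three $\Z$-gradings $(i,j,k)$. The operator $h_-$ will be multiplication by $k$, the operators $e$ and $f$ will have degrees $(0,2,2)$ and $(0,-2,-2)$, and the $\Z_2$-grading will be determined by $j$. In particular, they will be bigraded representations with respect to $i$ and $j-k$. A linear map which preserves $k$ and commutes with $e$ and $f$ is equivariant.

In a {\em complex of representations}, differentials, chain maps and homotopies are required to be equivariant and to have degrees $(1,0,0)$, $(0,0,0)$ and $(-1,0,0)$, respectively. The next lemma is Gaussian elimination (cf.\ \cite{BN}).

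\begin{lemma}\label{lem:cancel}
Let $(C,\delta)$ be a complex of representations, and let $C=P\oplus Q\oplus R$ be a decomposition into graded subrepresentations. Suppose that the component $\delta_{QP}\colon P\to Q$ of $\delta$ is bijective. Then $C$ is homotopy equivalent, as a complex of representations, to $R$ with the differential
\[
\delta_{RR}-\delta_{RP}\,\delta_{QP}^{-1}\,\delta_{QR}.
\]
\end{lemma}

\begin{proof}
Since $\delta_{QP}$ is bijective, $C=P\oplus\delta P\oplus R$. The quotient of $C$ by the subcomplex $N=P\oplus\delta P$ is therefore $R$, with the stated differential. Let $q$ be the quotient map, and let $H$ be the projection to $Q$ followed by $\delta_{QP}^{-1}$. For $p\in P$ we have $Hp=0$ and $H\delta p=p$. Hence $\delta H+H\delta$ takes values in $N$ and is the identity on $N$. It follows that $1-\delta H-H\delta=sq$ for a chain map $s\colon C/N\to C$ with $qs=1$. All of these maps are equivariant and have the required degrees.
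\end{proof}

\subsection{Contractions on an exterior algebra}
A linear form $\lambda$ on a vector space $V$ defines a {\em right contraction} on $\Lambda^*V$,
\[
\iota_\lambda(x_1\wedge\dots\wedge x_\ell)=\sum_{r=1}^{\ell}(-1)^{\ell-r}\lambda(x_r)\,x_1\wedge\dots\wedge\widehat{x_r}\wedge\dots\wedge x_\ell .
\]
It squares to zero, and for $x\in V$ and $v\in\Lambda^*V$ it satisfies
\begin{align}
\iota_\lambda(v\wedge x)+\iota_\lambda(v)\wedge x&=\lambda(x)\,v,\label{eq:right}\\
\iota_\lambda(x\wedge v)&=x\wedge\iota_\lambda(v)\qquad\text{if }\lambda(x)=0.\label{eq:left}
\end{align}

\section{The odd annular complex as a complex of $\gloo$ modules}

\subsection{The odd annular Khovanov complex}\label{subs:complex}
Let $D$ be a diagram, drawn in a planar annulus, of an oriented link with $|L|$ components. Let $n_+$ and $n_-$ be its numbers of positive and negative crossings, and choose an arrow at each crossing as in \cite{ORS,GW}. A vertex $I$ of the cube of resolutions assigns $0$ or $1$ to each crossing, and $|I|$ is the number of $1$'s. Let $V(I)$ be the vector space with basis the circles of the resolution $I$, and put $F(I)=\Lambda^*V(I)$.

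Let $w$ be the linear form on $V(I)$ with value $1$ on essential circles and $0$ on trivial ones. Suppose that $I$ has $n$ circles, of which $n_e$ are essential. A monomial with $\ell$ factors, of which $\ell_e$ are essential, has degrees
\[
i=|I|-n_-,\qquad j=n-2\ell+|I|+n_+-2n_-,\qquad k=n_e-2\ell_e,
\]
and its $\Z_2$-degree is $(j-|L|)/2$ modulo $2$.

Consider an edge $I\to I'$. One of its ends has two circles $a_1,a_2$ where the other has a single circle $a$. Let $\pi$ be the surjective algebra homomorphism, from the exterior algebra at the former end to that at the latter, which sends $a_1$ and $a_2$ to $a$ and fixes the other circles. The edge map $d\colon F(I)\to F(I')$ is defined by
\begin{equation}\label{eq:edge}
d=\pi\quad\text{for a merge},\qquad d(\pi v)=(a_1-a_2)\wedge v\quad\text{for a split},
\end{equation}
where in a split the arrow points from $a_1$ to $a_2$. Note that $d(1)\neq0$ in both cases.

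In \cite{ORS}, each square face of the cube is given one of four types $\mathsf A,\mathsf C,\mathsf X,\mathsf Y$. The type depends only on the isotopy class of the figure formed, in the initial resolution of the face, by its two arrows and the circles they touch. An {\em edge assignment} $\epsilon$ puts a sign on every edge so that the product around a face is $+1$ for types $\mathsf A,\mathsf X$ and $-1$ for types $\mathsf C,\mathsf Y$. One may instead exchange $\mathsf X$ and $\mathsf Y$ in this rule; we fix either convention once and for all. We use the following facts from \cite{ORS}.
\begin{enumerate}
\item[(a)] Edge assignments exist, and $\partial=\sum\epsilon\, d$ is a differential on $\bigoplus_I F(I)$ of $(i,j)$-degree $(1,0)$ \cite[Lem.~1.2 and Sec.~1.3]{ORS}.
\item[(b)] If an arrow is reversed and $\epsilon$ is negated on the split edges at that crossing, the result is again an edge assignment, and $\partial$ is unchanged \cite[proof of Lem.~2.3]{ORS}.
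\end{enumerate}
A function $\eta$ from the vertices to $\{\pm1\}$ {\em rescales} an edge assignment, multiplying the sign of $I\to I'$ by $\eta(I)\eta(I')$. Multiplication by $\eta(I)$ on $F(I)$ is an isomorphism between the two complexes. The ratio of two edge assignments is a $1$-cocycle on a cube, so we also have (cf.\ \cite[Lem.~2.2]{ORS}):
\begin{enumerate}
\item[(c)] Any two edge assignments differ by a unique rescaling $\eta$ with $\eta(0,\dots,0)=1$.
\end{enumerate}

The following lemma goes back to \cite{Roberts}.

\begin{lemma}\label{lem:filtration}
Each edge map is a sum $d=d_0+d_-$ of maps of $k$-degrees $0$ and $-2$.
\end{lemma}

\begin{proof}
Up to signs and uninvolved circles, the nonzero matrix entries of $d$ are $1\mapsto1$ and $a_r\mapsto a$ for a merge, and $1\mapsto a_r$ and $a\mapsto a_1\wedge a_2$ for a split ($r=1,2$). Each of them changes $k$ by one of the numbers $w(a),w(a_1),w(a_2)$ minus the other two. Since $a$ is homologous to $a_1+a_2$ modulo $2$, either none or two of these numbers equal $1$. So the change is $0$ or $-2$.
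\end{proof}

Thus $\partial_0=\sum\epsilon\, d_0$ is a differential of degree $(1,0,0)$. The {\em odd annular Khovanov complex} is $\ACKh(D)=(\bigoplus_I F(I),\partial_0)$, and its homology is $\AKh(D)$.

\subsection{Definition of the $\gloo$ action}\label{subs:action}
Let $c_1,\dots,c_{n_e}$ be the essential circles of $I$, listed from the inner boundary of the annulus outwards, and put $b_I=c_1-c_2+c_3-\cdots$. Define operators on $F(I)$ by
\[
e(v)=\iota_w(v),\qquad f(v)=v\wedge b_I,\qquad h_+(v)=w(b_I)\,v,\qquad h_-(v)=k\,v .
\]
The relations \eqref{eq:relations} follow from \eqref{eq:right} and the degrees of $e$ and $f$. If monomials are written with their trivial circles first, these are exactly the formulas of \cite[Sec.~3.2]{GW}.

\begin{lemma}\label{lem:commute}
For every edge, $d_0$ is equivariant.
\end{lemma}

\begin{proof}
Let $E$ be the right contraction by the form with value $1$ on {\em every} circle. We claim that $d$ commutes with $E$ and with $f$.

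First consider $\pi$. It sends circles to circles, so it commutes with $E$. It commutes with $f$ because it carries one alternating sum $b$ to the other. Indeed, if $a_1$ and $a_2$ are both essential, then no circle separates them, so they are consecutive terms of $b$ and cancel under $\pi$. Otherwise $\pi$ is an order-preserving bijection on essential circles.

Next, left multiplication by $a_1-a_2$ commutes with $E$ by \eqref{eq:left}, and with $f$ by associativity. The claim now follows from \eqref{eq:edge}.

Finally, $E=e+e'$, where $e'$ contracts the trivial circles and preserves $k$. By Lemma~\ref{lem:filtration}, the part of $dE=Ed$ of $k$-degree $2$ is $d_0e=ed_0$, and the part of $df=fd$ of $k$-degree $-2$ is $d_0f=fd_0$.
\end{proof}

\subsection{Invariance of the $\gloo$ action}\label{subs:invariance}
We can now prove Theorems~1 and~2 of \cite{GW}.

\begin{theorem}[Grigsby--Wehrli]\label{thm:main}
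The complex $\ACKh(D)$ is a complex of $\gloo$ representations. If $D$ and $D'$ differ by annular Reidemeister moves, then $\ACKh(D)$ and $\ACKh(D')$ are homotopy equivalent as complexes of $\gloo$ representations, for any choices of arrows and edge assignments. In particular, $\AKh(D)$ and $\AKh(D')$ are isomorphic as bigraded $\gloo$ representations.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:commute}. Rescalings are equivariant, so by (b) and (c) we are free to choose the arrows and edge assignments. We give $D$ and $D'$ the same arrows outside the disk in which a move takes place.

Let $\sigma_r$ be the braid generator whose $0$-resolution is the identity tangle $\mathbf 1$ and whose $1$-resolution is the cup-cap tangle $U_r$. It suffices to treat the following moves $D\to D'$, with arbitrary orientations on the strands:
\[
\text{(I) removing a negative kink},\qquad
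\text{(II) }\sigma_1\sigma_1^{-1}\to\mathbf 1,\qquad
\text{(III) }\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2 .
\]
Indeed, adding a negative kink to the loop of a positive one produces a bigon removable by (II), and the mirror image of (III) follows from (II) and (III) by inverting the braid relation.

Write a vertex of the cube of $D$ as $(x,J)$, where $x$ resolves the crossings in the disk and $J$ resolves the others, and put $C_x=\bigoplus_J F(x,J)$. Call an edge {\em outer} if it changes $J$. We identify circles of different resolutions when they differ by an isotopy in the disk.

In each move, exactly one resolution $x=u$ contains a circle $o$ inside the disk. Write $C_u=C^+\oplus C^-$, where $C^+$ is spanned by the monomials not containing $o$, and $C^-=o\wedge C^+$. Since $o$ is trivial, both summands are subrepresentations by \eqref{eq:left}. Both are preserved by the outer edge maps. From \eqref{eq:edge} we read off:
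\begin{enumerate}
\item[(S)] If $t\to u$ splits off $o$, then the component $C_t\to C^-$ of $\partial$ is $v\mapsto\pm\, o\wedge v$ on each $F(t,J)$.
\item[(M)] If $u\to z$ merges $o$ with another circle, then the component $C^+\to C_z$ of $\partial$ is $v\mapsto\pm v$ for each $J$.
\end{enumerate}
These components are bijective. They preserve $k$, so they are also components of $\delta=\partial_0$, to which we will apply Lemma~\ref{lem:cancel}.

\smallskip
{\em The move of type I.}
Here $t=0$ and $u=1$. Take $P=C_0$, $Q=C^-$ and $R=C^+$. Then $\delta_{QR}=0$, so we are left with $C^+$ and its outer edges. The circle $o$ does not affect the type of any outer face, so $\epsilon$ restricts to an edge assignment for $D'$, and this complex is $\ACKh(D')$. The gradings agree because each of $n$, $|I|$ and $n_-$ is larger by one for $D$ than for $D'$.

\smallskip
{\em The move of type II.}
Here $(t,u,z)=(00,10,11)$. Take
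\begin{equation}\label{eq:PQ}
P=C_t\oplus C^+,\qquad Q=C^-\oplus C_z,
\end{equation}
and let $R$ be the sum of the remaining $C_x$. The map $\delta_{QP}$ is the direct sum of (S) and (M). Since $\delta C^+\subseteq C^+\oplus C_z$, the correction term in Lemma~\ref{lem:cancel} reduces to minus the composite
\begin{equation}\label{eq:zigzag}
R\xrightarrow{\ \delta\ }C^-\xrightarrow{\ \mathrm{(S)}^{-1}\ }C_t\xrightarrow{\ \delta\ }R .
\end{equation}
Now $R=C_{01}$ has no edge to $C_{10}$, so this composite is zero, and we are left with $\ACKh(D')$. The gradings agree because each of $|I|$, $n_+$ and $n_-$ is larger by one for $D$ than for $D'$.

\smallskip
{\em The move of type III.}
Choose all the arrows in the disk, for both $D$ and $D'$, to be translates of one another. For a braid word $\beta$, let $K(\beta)$ be the cube of resolutions of the diagram which has $\beta$ in the disk, with arrows chosen in the same way. The resolutions of $\sigma_1\sigma_2\sigma_1$ are
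\[
\begin{array}{c|c|c|c|c|c|c|c}
000&100&010&001&110&011&101&111\\ \hline
\mathbf 1&U_1&U_2&U_1&U_1U_2&U_2U_1&U_1U_1&U_1U_2U_1
\end{array}
\]
The subcubes ${*}{*}0$ and $0{*}{*}$ of the cube of $D$ are $K(\sigma_1\sigma_2)$ and $K(\sigma_2\sigma_1)$. They share the subcube $0{*}0$, which is $K(\sigma_2)$, and each contains a copy of $K(\sigma_1)$, namely ${*}00$ and $00{*}$.

Rescale $\epsilon$ at the vertices $(100,J)$ so that, for every $J$, the edges from $(000,J)$ to $(100,J)$ and to $(001,J)$ have the same sign. Corresponding faces of the two copies of $K(\sigma_1)$ have the same type, so the outer edges of $C_{100}$ and $C_{001}$ then have the same signs too. Thus $\epsilon$ agrees on the two copies, and we identify $C_{100}$ with $C_{001}$.

Apply Lemma~\ref{lem:cancel} with \eqref{eq:PQ} and $(t,u,z)=(100,101,111)$. As before, the correction term is minus \eqref{eq:zigzag}, which is now the composite
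\[
C_{001}\longrightarrow C^-\longrightarrow C_{100}\longrightarrow C_{110}.
\]
To compute it, fix $J$, and let $g\neq0$ be the common component of the full differential $\partial$ from $F(000,J)$ to $F(100,J)=F(001,J)$. By (S), the components from $F(100,J)$ and $F(001,J)$ to $C^-$ are $v\mapsto s\,o\wedge v$ and $v\mapsto s'o\wedge v$ for some signs $s,s'$. The component of $\partial^2=0$ from $F(000,J)$ to $C^-\cap F(101,J)$ is $v\mapsto(s+s')\,o\wedge g(v)$, so $s'=-s$. Hence the correction term is precisely the component $C_{100}\to C_{110}$ of $\partial_0$, read as a map on $C_{001}$. We are left with
\[
\begin{tikzcd}[row sep=tiny,column sep=large]
&C_{100}=C_{001}\arrow{r}\arrow{ddr}&C_{110}\\
C_{000}\arrow{ur}\arrow{dr}&&\\
&C_{010}\arrow{r}\arrow{uur}&C_{011}
\end{tikzcd}
\]

In other words, glue $K(\sigma_1\sigma_2)$ to $K(\sigma_2\sigma_1)$ along $K(\sigma_1)\cup K(\sigma_2)$. Our complex is the sum of the $F(I)$ over the vertices of the union, with differential $\sum\epsilon\,d_0$, where $\epsilon$ restricts to an edge assignment on each of the two cubes.

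This description is symmetric in the indices $1$ and $2$. So $\ACKh(D')$ reduces to a complex of the same form, with signs $\epsilon'$ in place of $\epsilon$, and with the same gradings since the move preserves $n_\pm$. By (c), on each of the two cubes $\epsilon$ and $\epsilon'$ differ by a rescaling equal to $1$ at the initial vertex. By the uniqueness in (c), these two rescalings agree on $K(\sigma_1)$ and on $K(\sigma_2)$. Together they give an equivariant isomorphism between the two reduced complexes.
\end{proof}

\begin{remark}
Every map in the proof, including the inverses of (S) and (M), has an integer matrix in the monomial bases. Theorem~\ref{thm:main} therefore holds over $\Z$, and hence over any commutative ring.
\end{remark}

\end{document}
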